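\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\eee}{\mathrm e}
\newcommand{\ud}{\mathrm{\,d}}
\newcommand{\vD}{\mathrm{D}}
\DeclareMathOperator{\sgn}{sgn}

\title[A monotonicity formula for kink clusters]
{A monotonicity formula for kink clusters \\ in dimension 1+1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A kink cluster is a solution of a scalar field equation on the line, with a symmetric double-well potential, which makes $n$ transitions between the vacua and has the least energy allowing this. Jendrej and Lawrie determined the leading-order behaviour of all such solutions for large time. We give a short, self-contained proof of their theorem. Their analysis of the reduced $n$-body problem is replaced by a single monotone quantity, whose derivative is computed by completing a square. The reduction itself is shortened by using the local conservation of momentum.
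\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting of the problem}
Let $U:\bR\to[0,\infty)$ be smooth and even, with $U>0$ on $(-1,1)$, $U(\pm1)=0$ and $U''(\pm1)=1$. We consider real solutions of
\begin{equation}\label{eq:csf}
\partial_t^2\phi-\partial_x^2\phi+U'(\phi)=0,\qquad (t,x)\in\bR\times\bR .
\end{equation}
The $\phi^4$ and sine-Gordon equations are of this form. Solutions are taken in the energy space: $\phi-\xi\in C(\bR;H^1)\cap C^1(\bR;L^2)$ for a smooth function $\xi(x)$ which equals $1$ or $-1$ near each end of the line. Their conserved energy is
\[
E(\phi):=\frac12\|\partial_t\phi(t)\|_{L^2}^2+E_p(\phi(t)),\qquad
E_p(\psi):=\int_\bR\Big(\frac12(\partial_x\psi)^2+U(\psi)\Big)\ud x .
\]
The \emph{kink} is the odd increasing static solution $H:\bR\to(-1,1)$ defined by
\[
\partial_xH=\sqrt{2U(H)},\qquad H(0)=0 .
\]
Two constants are attached to it:
\[
M:=E_p(H),\qquad \kappa:=\lim_{x\to\infty}\eee^x(1-H(x))>0 .
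\]
For $\vec a=(a_1,\ldots,a_n)$ with $a_1\le\ldots\le a_n$, the \emph{multi-kink configuration} with positions $\vec a$ is
\[
H(\vec a):=1+\sum_{k=1}^n(-1)^k\big(H(\cdot-a_k)+1\big).
\]

\subsection{Main result}
The following notion and theorem are due to Jendrej and Lawrie \cite{JL23}.

\begin{definition}\label{def:cluster}
Let $n\ge0$. A solution $\phi$ of \eqref{eq:csf} is a \emph{kink $n$-cluster} if $E(\phi)\le nM$ and there are functions $x_0(t)\le\ldots\le x_n(t)$ with $\phi(t,x_k(t))\to(-1)^k$ as $t\to\infty$, for $0\le k\le n$.
\end{definition}

\begin{mainthm}[{\cite[Theorem 1]{JL23}}]\label{thm:main}
For every kink $n$-cluster $\phi$ there is $\vec a\in C^1(\bR;\bR^n)$ such that, with $g(t):=\phi(t)-H(\vec a(t))$, as $t\to\infty$,
\begin{align}
a_{k+1}(t)-a_k(t)&=2\log(\kappa t)-\log\frac{Mk(n-k)}{2}+o(1),&&1\le k<n,\label{eq:main-y}\\
ta_k'(t)&=2k-n-1+o(1),&&1\le k\le n,\label{eq:main-v}\\
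\|\partial_tg(t)\|_{L^2}+\|g(t)\|_{H^1}&=o(t^{-1}).\label{eq:main-g}
\end{align}
\end{mainthm}

Our purpose is to give a simpler proof. For large $t$, the positions $\vec a(t)$ are fixed by the same orthogonality conditions as in \cite{JL23}. No result of that paper is used. We do not treat its two other theorems, on the existence of clusters and on collapse profiles.

\subsection{Structure of the paper and main ideas}
As in \cite{JL23}, the problem is first reduced to a perturbation of the attractive Toda system
\begin{equation}\label{eq:toda}
Ma_k''=2\kappa^2\big(\eee^{-(a_{k+1}-a_k)}-\eee^{-(a_k-a_{k-1})}\big),\qquad
M|\vec a\,'|^2=4\kappa^2\sum_{k=1}^{n-1}\eee^{-(a_{k+1}-a_k)},
\end{equation}
where $a_0=-\infty$, $a_{n+1}=\infty$, and the second relation expresses the energy condition.

The main new point concerns the study of this system. Put $c_k:=2k-n-1$. The two relations in \eqref{eq:toda} give $\vec c\cdot\vec a\,''=-|\vec a\,'|^2$, and therefore
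\begin{equation}\label{eq:idea}
\frac{\mathrm d}{\mathrm dt}\Big(t\,\vec c\cdot\vec a\,'+\vec c\cdot\vec a-|\vec c\,|^2\log t\Big)=-t\,\Big|\vec a\,'-\frac{\vec c}{t}\Big|^2 .
\end{equation}
The quantity in parentheses is bounded below, because a Riccati inequality shows that all the gaps are at least $2\log t-C$. So the right-hand side is integrable. This identifies the velocities, and the equation of motion then identifies the gaps. In \cite[Section 6]{JL23} the same conclusion requires a Perron--Frobenius inequality for the discrete Laplacian, estimates for a convex function on a hyperplane, convergence along a sequence of times, a no-return argument, and a separate study of the mean gap. None of these is needed here.

To use \eqref{eq:idea} for the field equation, we need a sharper form of the error in Newton's law. The bound stated in \cite{JL23} amounts to $O(t^{-2}/\log t)$, which is not integrable against $t\ud t$. We show that, apart from an integrable term, the error is a small multiple of $\|\partial_tg\|_{L^2}^2+\|g\|_{H^1}^2$. The energy inequality contains this same quantity with a favourable sign, and absorbs it.

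In Section~\ref{sec:static} we compute the force on a kink by evaluating the stress at the two neighbouring midpoints. This is Manton's method \cite{Manton}, see also \cite[Chapter 5]{MS}, and it replaces the expansions of the nonlinearity in \cite[Section 2]{JL23}. Section~\ref{sec:close} shows, by Bogomolny's identity \cite{Bog}, that a cluster approaches the multi-kink configurations. Section~\ref{sec:mod} derives the modulation equations. It uses the localised momenta of \cite{JL23}, which go back to \cite{J18} and \cite{RS}, but differentiates them by means of the conservation law. Theorem~\ref{thm:main} is proved in Section~\ref{sec:asym}.

Besides the scheme of the reduction, we take three things from \cite{JL23}: the computation of the interaction energy by integrating the force, the weights $c_k$, used there to bound the kinetic energy from below, and the deduction of \eqref{eq:main-g} from the energy inequality.

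\subsection{Other related results}
The case $n=2$ was treated by Jendrej, Kowalczyk and Lawrie \cite{JKL}. In \cite{JL24}, Jendrej and Lawrie give a version of Theorem~\ref{thm:main} with Lorentz-boosted kinks, again by reduction to the $n$-body problem, and use it to classify kink clusters. We know of no proof for general $n$ other than those of \cite{JL23,JL24}.

The identity $\vec c\cdot\vec a\,''=-|\vec a\,'|^2$ is an analogue of the Lagrange--Jacobi identity of celestial mechanics. Formula \eqref{eq:idea} belongs to the family of monotonicity formulas in similarity variables of Giga and Kohn \cite{GK} and of Antonini and Merle \cite{AM}; see Remark~\ref{rem:ss}. Jendrej, Zhang and Zhao \cite{JZZ} recently used a Lyapunov function for a rescaled modulation system in their study of multi-bubbles for the energy-critical wave equation in dimension five. First-order systems of Toda type govern solitons in \cite{MZ,CZ,CMY}.

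\subsection{Notation}
We write $\la\cdot,\cdot\ra$ for the $L^2(\bR)$ inner product, and $E_p(\psi;I)$ for the potential energy on an interval $I$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $U$ and $n$. Given $\vec a$, we set
\[
H_k:=H(\cdot-a_k),\qquad Z_k:=(-1)^k\partial_xH_k,\qquad y_k:=a_{k+1}-a_k,\qquad
\rho=\rho(\vec a):=\sum_{k=1}^{n-1}\eee^{-y_k},
\]
with $a_0:=-\infty$, $a_{n+1}:=\infty$ and $y_0=y_n:=\infty$. Thus $\partial_xH(\vec a)=\sum_kZ_k$ and $\partial_{a_k}H(\vec a)=-Z_k$.

The vector $\vec c$, with $c_k=2k-n-1$, satisfies $c_{k+1}-c_k=2$ and $\sum_{j>k}c_j=k(n-k)$ for $0\le k<n$. Summation by parts gives
\begin{equation}\label{eq:c}
\vec c\cdot\vec a=\sum_{k=1}^{n-1}k(n-k)\,y_k,\qquad\text{in particular}\qquad |\vec c\,|^2=2\sum_{k=1}^{n-1}k(n-k).
\end{equation}

\section{Kinks and their interactions}\label{sec:static}
\subsection{The static kink}
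Let $W:=\sqrt{2U}$. Then $M=\|\partial_xH\|_{L^2}^2=\int_{-1}^1W$. Since $1/W(u)-1/(1-u)$ is bounded on $[0,1)$, the relation $x=\int_0^{H(x)}\ud u/W(u)$ gives, for $x\ge 0$,
\[
x=-\log(1-H(x))+\log\kappa+O(1-H(x))
\]
with some constant $\kappa>0$. Hence
\begin{equation}\label{eq:tail}
H(x)=1-\kappa\eee^{-x}+O(\eee^{-2x})\qquad\text{for }x\ge0 .
\end{equation}
Put $\eta_k:=H_k-\sgn(\cdot-a_k)$ and $\omega_k:=\eee^{-|\cdot-a_k|}$. By \eqref{eq:tail}, $\partial_xH=W(H)$ and $\partial_x^2H=U'(H)$,
\[
|\eta_k|+|Z_k|+|\partial_xZ_k|+|U''(H_k)-1|\lesssim\omega_k .
\]
For an interval $I=[x_-,x_+]$ and $\iota=\pm1$, expanding the square gives Bogomolny's identity
\begin{equation}\label{eq:bog}
E_p(\psi;I)=\iota\int_{\psi(x_-)}^{\psi(x_+)}W(u)\ud u+\frac12\int_I\big(\partial_x\psi-\iota W(\psi)\big)^2\ud x .
\end{equation}

\subsection{Force and potential energy}
In the rest of this section $n\ge1$ and $\rho\le1$. Let $m_k:=\frac12(a_k+a_{k+1})$, with $m_0=-\infty$ and $m_n=\infty$, and let $J_k:=(m_{k-1},m_k)$. On $J_k$ we have $\omega_j\le\omega_k$ for all $j$. Moreover,
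\begin{equation}\label{eq:omega}
\omega_i\omega_j\le\rho^{3/4}\omega_i^{1/4}\quad(i\ne j),\qquad
\|\omega_j\|_{L^2\cap L^\infty(\bR\setminus J_j)}\lesssim\rho^{1/2},
\end{equation}
the first bound because $\omega_i\omega_j\le\eee^{-|a_i-a_j|}\le\rho$. The definition of $H(\vec a)$ can be rewritten as
\begin{align}
H(\vec a)&=(-1)^k+\sum_{j}(-1)^j\eta_j&&\text{on }(a_k,a_{k+1}),\label{eq:gap}\\
H(\vec a)&=(-1)^kH_k+\tau_k,\qquad\tau_k:=\sum_{j\ne k}(-1)^j\eta_j&&\text{on }(a_{k-1},a_{k+1})\supset J_k.\label{eq:cell}
\end{align}
The first and second derivatives of $E_p$ at $H(\vec a)$ are
\[
\Phi:=-\partial_x^2H(\vec a)+U'(H(\vec a)),\qquad L:=-\partial_x^2+U''(H(\vec a)),
\]
and the force on the $k$-th kink is $F_k(\vec a):=-\partial_{a_k}E_p(H(\vec a))=\la\Phi,Z_k\ra$.

\begin{lemma}\label{lem:small}
For all $j$ and $k$,
\begin{equation}\label{eq:small}
|\la Z_j,Z_k\ra-M\delta_{jk}|+\|\Phi\|_{L^2}+\|LZ_j\|_{L^2}\lesssim\rho^{3/4}.
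\end{equation}
\end{lemma}
\begin{proof}
The bound on $\la Z_j,Z_k\ra$ follows from \eqref{eq:omega}. For the other two, it is enough by \eqref{eq:omega} to show that $|\Phi|+|LZ_j|\lesssim\omega_k\sum_{i\ne k}\omega_i$ on each $J_k$.

We have $\Phi=U'(H(\vec a))-\sum_i(-1)^iU'(H_i)$ and $U'(H_i)=\eta_i+O(\omega_i^2)$. As $U$ is even, \eqref{eq:cell} gives on $J_k$
\[
\Phi=(U''(H_k)-1)\tau_k+O\Big(\sum_{i\ne k}\omega_i^2\Big)=O\Big(\omega_k\sum_{i\ne k}\omega_i\Big).
\]
Differentiating $\partial_x^2H=U'(H)$, we get $LZ_j=\big(U''(H(\vec a))-U''(H_j)\big)Z_j$. On $J_k$, the first factor is $O(|\tau_k|)$ if $j=k$. If $j\ne k$, it is $O(\omega_k)$, since both of its terms are $1+O(\omega_k)$.
\end{proof}

\begin{lemma}\label{lem:force}
We have
\begin{align}
F_k(\vec a)&=2\kappa^2\big(\eee^{-y_k}-\eee^{-y_{k-1}}\big)+O(\rho^{5/4}),\label{eq:force}\\
E_p(H(\vec a))&=nM-2\kappa^2\rho+O(\rho^{5/4}).\label{eq:pot}
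\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:omega}, $\|Z_k-\mathbf 1_{J_k}\partial_xH(\vec a)\|_{L^2}\lesssim\rho^{1/2}$. With \eqref{eq:small}, this gives
\[
F_k=\int_{J_k}\Phi\,\partial_xH(\vec a)\ud x+O(\rho^{5/4})
=\Big[U(H(\vec a))-\frac12(\partial_xH(\vec a))^2\Big]_{m_{k-1}}^{m_k}+O(\rho^{5/4}).
\]
The bracket vanishes at $\pm\infty$. At a finite midpoint $m_k$ we have $Z_k+Z_{k+1}=0$, and $\omega_j\le\rho^{3/2}$ for $j\notin\{k,k+1\}$. Hence, by \eqref{eq:gap} and \eqref{eq:tail},
\[
\partial_xH(\vec a)=O(\rho^{3/2}),\qquad H(\vec a)=(-1)^k\big(1-2\kappa\eee^{-y_k/2}\big)+O(\rho)\qquad\text{at }x=m_k .
\]
The bracket at $m_k$ is thus $2\kappa^2\eee^{-y_k}+O(\rho^{3/2})$, which proves \eqref{eq:force}.

Now let $\vec b(s):=\vec a+\frac s2\vec c$, so that $\rho(\vec b(s))=\eee^{-s}\rho$. By \eqref{eq:force},
\[
\frac{\mathrm d}{\mathrm ds}E_p(H(\vec b(s)))=-\frac12\sum_kc_kF_k(\vec b(s))=2\kappa^2\eee^{-s}\rho+O\big((\eee^{-s}\rho)^{5/4}\big).
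\]
Also $E_p(H(\vec b(s)))\to nM$ as $s\to\infty$, by \eqref{eq:cell} and dominated convergence on each recentred cell $J_k$. Integrating over $s\ge0$ gives \eqref{eq:pot}.
\end{proof}

\subsection{Coercivity}
\begin{lemma}\label{lem:coer}
There is $\nu\in(0,1)$ such that, if $\rho$ is small enough and $g\in H^1$ is orthogonal to $Z_1,\ldots,Z_n$, then $\la Lg,g\ra\ge2\nu\|g\|_{H^1}^2$.
\end{lemma}
\begin{proof}
Let $V:=U''(H)-1$ and $\theta:=\partial_x^2H/\partial_xH$. The function $\theta$ is bounded and $\partial_x\theta+\theta^2=1+V$. So, for $h\in H^1$,
\[
Q(h):=\|h\|_{H^1}^2+\int_\bR Vh^2\ud x=\int_\bR(\partial_xh-\theta h)^2\ud x\ge0,
\]
with equality only for multiples of $\partial_xH$.

If the lemma is false, there are $\vec a^{\,m}$ with $\rho(\vec a^{\,m})\to0$, and $g_m$ satisfying the orthogonality conditions, such that $\|g_m\|_{H^1}=1$ and $\limsup\la Lg_m,g_m\ra\le0$. Along a subsequence, $g_m(\cdot+a_k^m)\to h_k$ weakly in $H^1$ and pointwise. Then $\la h_k,\partial_xH\ra=0$, and $\sum_k\|h_k\|_{H^1}^2\le1$ because the centres move apart. On $J_k$ we have $U''(H(\vec a))=1+V(\cdot-a_k)+O(\rho^{1/2})$. Dominated convergence gives
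\[
0\ge\lim_{m\to\infty}\la Lg_m,g_m\ra=1+\sum_k\int_\bR Vh_k^2\ud x=\Big(1-\sum_k\|h_k\|_{H^1}^2\Big)+\sum_kQ(h_k).
\]
All the terms on the right are nonnegative, hence zero. But $Q(h_k)=0$ and $\la h_k,\partial_xH\ra=0$ force $h_k=0$, and then the first term equals $1$.
\end{proof}

\section{Kink clusters are close to multi-kinks}\label{sec:close}
A kink $0$-cluster has zero energy and equals $1$ identically. From now on, $\phi$ is a kink $n$-cluster with $n\ge1$. The time $t$ is large, and limits are taken as $t\to\infty$.

\begin{proposition}\label{prop:close}
There are zeros $z_1(t)<\ldots<z_n(t)$ of $\phi(t)$ such that
\[
\rho(\vec z(t))+\|\phi(t)-H(\vec z(t))\|_{H^1}\to0 .
\]
\end{proposition}
\begin{proof}
Apply \eqref{eq:bog} on $I_k:=[x_{k-1}(t),x_k(t)]$ with $\iota=(-1)^k$. The first term on its right-hand side tends to $M$. Since $E(\phi)\le nM$, it follows that
\[
\|\partial_x\phi-(-1)^kW(\phi)\|_{L^2(I_k)}\to0\qquad\text{for }1\le k\le n .
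\]
Choose a zero $z_k\in I_k$ of $\phi(t)$. On $I_k-z_k$, the function $\psi:=(-1)^k\phi(t,z_k+\cdot)$ solves $\partial_x\psi=W(\psi)+f$, with $\psi(0)=0$ and $\|f\|_{L^2}\to0$. The kink solves the same problem with $f=0$. On a fixed interval $[-R,R]$ it stays in a compact subset of $(-1,1)$, near which $W$ is Lipschitz. By Gronwall's inequality, $\psi-H\to0$ uniformly and in $H^1$ on $[-R,R]\cap(I_k-z_k)$. Since $|\psi|\to1$ at the ends of $I_k-z_k$, this interval eventually contains $[-R,R]$.

We can therefore let $R=R(t)\to\infty$ so slowly that the windows $K_k:=[z_k-R,z_k+R]$ lie in $I_k$ and
\begin{equation}\label{eq:in}
\|\phi-(-1)^kH(\cdot-z_k)\|_{H^1(K_k)}\to0 .
\end{equation}
In particular $\rho(\vec z)\to0$. By \eqref{eq:bog}, $E_p(\phi;K_k)\ge M-o(1)$, so the potential energy outside the windows tends to $0$.

Let $G_0,\ldots,G_n$ be the complementary intervals, from left to right. At the finite ends of $G_k$ we have $\phi\to(-1)^k$. By \eqref{eq:bog}, the oscillation of $\int_0^{\phi}W$ on $G_k$ tends to $0$. As $W>0$ on a punctured neighbourhood of $\pm1$, we get $\phi\to(-1)^k$ uniformly on $G_k$. Thus $U(\phi)\ge\frac14(\phi-(-1)^k)^2$ there, and
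\begin{equation}\label{eq:out}
\|\phi-(-1)^k\|_{H^1(G_k)}^2\le4E_p(\phi;G_k)\to0 .
\end{equation}
By \eqref{eq:gap} and \eqref{eq:cell}, the norms in \eqref{eq:in} and \eqref{eq:out} also tend to $0$ when $\phi$ is replaced by $H(\vec z)$. This gives the result.
\end{proof}

\section{Equations for the modulation parameters}\label{sec:mod}
\subsection{Positions}
\begin{lemma}\label{lem:mod}
There are $T>0$ and $\vec a\in C^1([T,\infty);\bR^n)$ such that $g:=\phi-H(\vec a)$ satisfies
\begin{equation}\label{eq:orth}
\la g,Z_k\ra=0\quad\text{for }1\le k\le n,\qquad\qquad\rho(\vec a)+\|g\|_{H^1}\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Set $\Gamma_k(t,\vec a):=\la\phi(t)-H(\vec a),Z_k\ra$. This is a $C^1$ function of $(t,\vec a)$, and
\[
\partial_{a_j}\Gamma_k=\la Z_j,Z_k\ra-\delta_{jk}\la\phi(t)-H(\vec a),\partial_xZ_k\ra=M\delta_{jk}+O(r)+o(1)
\]
on the ball $|\vec a-\vec z(t)|\le r$. Also $\vec\Gamma(t,\vec z(t))\to0$. For a small fixed $r$ and all large $t$, the map $\vec a\mapsto\vec a-M^{-1}\vec\Gamma(t,\vec a)$ is thus a contraction of this ball. So $\vec\Gamma(t,\cdot)$ has exactly one zero $\vec a(t)$ in the ball, and $|\vec a(t)-\vec z(t)|\to0$. This gives \eqref{eq:orth}.

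To see that $\vec a$ is $C^1$, let $t_0$ be large and $t$ close to $t_0$. Then $\phi(t)$ is uniformly close to $H(\vec z(t_0))$, so each of its zeros is close to one of the points $z_j(t_0)$. The $n$ zeros $z_k(t)$ are ordered and far apart, hence $|\vec z(t)-\vec z(t_0)|<r/2$. The $C^1$ branch of zeros of $\vec\Gamma$ through $(t_0,\vec a(t_0))$, given by the implicit function theorem, therefore stays in the ball $|\vec a-\vec z(t)|\le r$. By uniqueness it is $\vec a(t)$.
\end{proof}

We extend $\vec a$ to a $C^1$ function on $\bR$. From now on $\rho$, $y_k$, $Z_k$, $\Phi$ and $L$ are evaluated at $\vec a(t)$, and
\[
N^2:=\|\partial_tg\|_{L^2}^2+\|g\|_{H^1}^2 .
\]

\begin{lemma}\label{lem:energy}
For large $t$,
\begin{gather}
M|\vec a\,'|^2+\nu N^2\le4\kappa^2\rho+C\rho^{5/4},\label{eq:energy}\\
\|\partial_t\phi\|_{L^2}\lesssim\rho^{1/2},\qquad-\la\partial_t\phi,Z_k\ra=Ma_k'+O(\rho).\label{eq:vel}
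\end{gather}
\end{lemma}
\begin{proof}
Taylor's formula gives
\[
2nM\ge2E(\phi)=\|\partial_t\phi\|_{L^2}^2+2E_p(H(\vec a))+2\la\Phi,g\ra+\la Lg,g\ra+O(\|g\|_{H^1}^3).
\]
By \eqref{eq:small}, $2|\la\Phi,g\ra|\le\frac\nu2\|g\|_{H^1}^2+C\rho^{3/2}$. Using \eqref{eq:pot}, Lemma~\ref{lem:coer} and $\|g\|_{H^1}\to0$, we obtain
\begin{equation}\label{eq:energy0}
\|\partial_t\phi\|_{L^2}^2+\nu\|g\|_{H^1}^2\le4\kappa^2\rho+C\rho^{5/4}.
\end{equation}
Next,
\begin{equation}\label{eq:phit}
\partial_t\phi=\partial_tg-\sum_ja_j'Z_j ,
\end{equation}
and differentiating \eqref{eq:orth} gives $\la\partial_tg,Z_k\ra=a_k'\la g,\partial_xZ_k\ra=O(\rho^{1/2}|\vec a\,'|)$. Pairing \eqref{eq:phit} with $Z_k$ and using \eqref{eq:small}, we find $-\la\partial_t\phi,Z_k\ra=Ma_k'+O(\rho^{1/2}|\vec a\,'|)$. Hence $|\vec a\,'|\lesssim\rho^{1/2}$, and \eqref{eq:vel} follows. Squaring \eqref{eq:phit} now gives
\[
\|\partial_t\phi\|_{L^2}^2=\|\partial_tg\|_{L^2}^2+M|\vec a\,'|^2+O(\rho^{3/2}),
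\]
which turns \eqref{eq:energy0} into \eqref{eq:energy}.
\end{proof}

If $n=1$, then $\rho=0$, and \eqref{eq:energy} already proves Theorem~\ref{thm:main}. We assume $n\ge2$ from now on, so that $\rho>0$. By \eqref{eq:energy},
\begin{equation}\label{eq:rough}
|\vec a\,'|+N\lesssim\rho^{1/2},\qquad|\rho'|\lesssim\rho^{3/2}.
\end{equation}

\subsection{Momenta}
We use the local conservation of momentum,
\begin{equation}\label{eq:stress}
\partial_t(\partial_t\phi\,\partial_x\phi)=\partial_x\Big(\frac12(\partial_t\phi)^2+\frac12(\partial_x\phi)^2-U(\phi)\Big).
\end{equation}
It holds in the sense of distributions: mollify \eqref{eq:csf} in $x$, multiply by the mollification of $\partial_x\phi$, and pass to the limit. The quantities under the derivatives belong to $C(\bR;L^1)$.

Fix a smooth function $\zeta$ supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Define
\[
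\ell:=-\log\rho,\qquad\chi_k(t,x):=\zeta\Big(\frac{x-a_k(t)}{\ell(t)}\Big),\qquad
p_k:=-\la\partial_t\phi,\,Z_k+\chi_k\partial_xg\ra .
\]

\begin{lemma}\label{lem:newton}
For large $t$, the functions $p_k$ are $C^1$ and
\begin{align}
p_k&=Ma_k'+O(\rho),\label{eq:p}\\
p_k'&=2\kappa^2\big(\eee^{-y_k}-\eee^{-y_{k-1}}\big)+O\big(\ell^{-1}N^2+\rho^{5/4}\big).\label{eq:p'}
\end{align}
\end{lemma}
\begin{proof}
Estimate \eqref{eq:p} follows from \eqref{eq:vel} and \eqref{eq:rough}. Fix $k$, write $\chi:=\chi_k$, and set
\[
R:=Z_k-\chi\,\partial_xH(\vec a)=\sum_j(\delta_{jk}-\chi)Z_j .
\]
By \eqref{eq:rough}, $|\partial_x\chi|\lesssim\ell^{-1}$ and $|\partial_t\chi|\lesssim\rho^{1/2}$. All the gaps $y_j$ are at least $\ell$, so $\delta_{jk}-\chi$ and $\partial_x\chi$ vanish for $|x-a_j|\le\ell/4$. Outside that interval,
\begin{equation}\label{eq:far}
\|\omega_j\|_{L^2\cap L^\infty(|x-a_j|\ge\ell/4)}\lesssim\rho^{1/4}.
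\end{equation}
In particular $\|R\|_{L^\infty}\lesssim\rho^{1/4}$.

We have $p_k=-\int\chi\,\partial_t\phi\,\partial_x\phi\ud x-\la\partial_t\phi,R\ra$. Differentiate the first term by \eqref{eq:stress} and the second by \eqref{eq:csf}. This shows that $p_k$ is $C^1$, with
\begin{equation}\label{eq:p'-id}
p_k'=\frac12\int_\bR\partial_x\chi\,(\partial_t\phi)^2\ud x-\la\partial_t\phi,\,\partial_t\chi\,\partial_x\phi+\partial_tR\ra+S(\phi),
\end{equation}
where
\begin{equation}\label{eq:S}
S(\psi):=\int_\bR\Big(\partial_x\chi\Big(\frac12(\partial_x\psi)^2-U(\psi)\Big)+\partial_x\psi\,\partial_xR+U'(\psi)R\Big)\ud x .
\end{equation}
The first term of \eqref{eq:p'-id} is $O(\ell^{-1}N^2+\rho^{3/2})$, by \eqref{eq:phit} and \eqref{eq:far}. The second is $O(\rho^{5/4})$, because $\|\partial_t\phi\|_{L^2}\lesssim\rho^{1/2}$ and
\[
\partial_t\chi\,\partial_x\phi+\partial_tR=\partial_t\chi\,\partial_xg-\sum_ja_j'(\delta_{jk}-\chi)\partial_xZ_j
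\]
has $L^2$ norm $O(\rho^{3/4})$.

It remains to expand $S$ at $H(\vec a)$. For $\psi\in H(\vec a)+C_c^\infty$, integration by parts gives
\[
S(\psi)=\la-\partial_x^2\psi+U'(\psi),\,\chi\,\partial_x\psi+R\ra .
\]
Since $\chi\,\partial_xH(\vec a)+R=Z_k$, we read off
\[
S(H(\vec a))=F_k(\vec a),\qquad\vD S(H(\vec a))h=\la h,LZ_k\ra+\la\Phi,\chi\,\partial_xh\ra ,
\]
first for $h\in C_c^\infty$ and then, by density, for $h\in H^1$. By \eqref{eq:small}, $\vD S(H(\vec a))g=O(\rho^{5/4})$. The quadratic remainder is estimated directly from \eqref{eq:S}:
\[
\big|S(\phi)-S(H(\vec a))-\vD S(H(\vec a))g\big|\lesssim\big(\|\partial_x\chi\|_{L^\infty}+\|R\|_{L^\infty}\big)\|g\|_{H^1}^2\lesssim\ell^{-1}N^2+\rho^{5/4}.
\]
Now \eqref{eq:p'} follows from \eqref{eq:force}.
\end{proof}

\section{Asymptotic behaviour of kink clusters}\label{sec:asym}
From here on we use only $\rho\to0$, the energy inequality \eqref{eq:energy} with its consequence \eqref{eq:rough}, and Lemma~\ref{lem:newton}. Let $P:=\vec c\cdot\vec p$. Since $c_{k+1}-c_k=2$, Lemma~\ref{lem:newton} gives
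\begin{equation}\label{eq:P}
P=M\vec c\cdot\vec a\,'+O(\rho),\qquad P'=-4\kappa^2\rho+O\big(\ell^{-1}N^2+\rho^{5/4}\big).
\end{equation}

\begin{lemma}\label{lem:rho}
For large $t$, we have $P>0$ and $\rho\simeq t^{-2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:rough} and \eqref{eq:P}, $|P|\lesssim\rho^{1/2}\to0$ and $-P'\simeq\rho$. Also $|(\rho^{-1/2})'|\lesssim1$. Therefore
\[
P(t)\simeq\int_t^\infty\rho(s)\ud s\gtrsim\int_t^\infty\frac{\mathrm ds}{(\rho(t)^{-1/2}+s-t)^2}=\rho(t)^{1/2}.
\]
So $P\simeq\rho^{1/2}$ and $(1/P)'=-P'/P^2\simeq1$. Integrating, we get $P\simeq t^{-1}$.
\end{proof}

\begin{proposition}[Monotonicity formula]\label{prop:mono}
The function
\[
\Lambda(t):=tP(t)+M\big(\vec c\cdot\vec a(t)-|\vec c\,|^2\log t\big)
\]
is bounded below for large $t$, and satisfies
\begin{equation}\label{eq:mono}
\Lambda'\le-\frac Mt\,|t\vec a\,'-\vec c\,|^2-\frac\nu2\,tN^2+Ct^{-3/2}.
\end{equation}
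Consequently, $\int^\infty|t\vec a\,'-\vec c\,|^2\,\frac{\mathrm dt}t<\infty$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rho}, $P>0$ and $y_k\ge-\log\rho\ge2\log t-C$ for all $k$. By \eqref{eq:c}, this gives $\vec c\cdot\vec a\ge|\vec c\,|^2\log t-C$. Thus $\Lambda$ is bounded below.

Insert \eqref{eq:energy} into \eqref{eq:P}. Since $\ell\to\infty$, the error $O(\ell^{-1}N^2)$ is absorbed by $\frac\nu2N^2$, and
\[
P'\le-M|\vec a\,'|^2-\frac\nu2N^2+C\rho^{5/4}.
\]
Hence
\begin{align*}
\Lambda'&=tP'+P+M\vec c\cdot\vec a\,'-\frac Mt|\vec c\,|^2\\
&\le-M\Big(t|\vec a\,'|^2-2\vec c\cdot\vec a\,'+\frac1t|\vec c\,|^2\Big)-\frac\nu2tN^2+C\big(\rho+t\rho^{5/4}\big).
\end{align*}
As $\rho\lesssim t^{-2}$, this is \eqref{eq:mono}. The last claim follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} (Velocities.) Consider $\vec u:=M^{-1}t\vec p-\vec c$ as a function of $s=\log t$. By \eqref{eq:p}, $\vec u=t\vec a\,'-\vec c+O(t^{-1})$, so Proposition~\ref{prop:mono} shows that $\vec u$ is square integrable in $s$ near $+\infty$. Its derivative in $s$ is $M^{-1}(t\vec p+t^2\vec p\,')$, which is bounded by \eqref{eq:rough} and Lemmas~\ref{lem:newton} and~\ref{lem:rho}. A square integrable Lipschitz function tends to $0$ at infinity (Barb\u alat's lemma). Hence
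\[
t\vec p\to M\vec c,\qquad t\vec a\,'\to\vec c ,
\]
which proves \eqref{eq:main-v}.

\textbf{Step 2.} (Gaps.) Fix $1\le k<n$ and let $q:=\sum_{j>k}p_j$. By Step 1 and \eqref{eq:p'},
\[
q=\frac{Mk(n-k)+o(1)}t,\qquad q'=-2\kappa^2\eee^{-y_k}+o(t^{-2}).
\]
Step 1 also gives $ty_k'\to2$, so $\eee^{-y_k(\tau)}=(1+o(1))(t/\tau)^2\eee^{-y_k(t)}$ uniformly for $\tau\in[t,2t]$. Integrating $q'$ over this interval, we obtain
\[
\frac{Mk(n-k)+o(1)}{2t}=q(t)-q(2t)=(1+o(1))\,\kappa^2t\,\eee^{-y_k(t)}+o(t^{-1}).
\]
Thus $\kappa^2t^2\eee^{-y_k}\to\frac12Mk(n-k)$, which is \eqref{eq:main-y}.

\textbf{Step 3.} (Remainder.) By Step 2 and \eqref{eq:c}, $4\kappa^2t^2\rho\to M|\vec c\,|^2$. By Step 1, $Mt^2|\vec a\,'|^2$ has the same limit. Multiplying \eqref{eq:energy} by $t^2$, we get $t^2N^2\to0$, which is \eqref{eq:main-g}.
\end{proof}

\begin{remark}\label{rem:ss}
The origin of $\Lambda$ can be seen on the exact system \eqref{eq:toda}. Put $\vec a=\vec c\log t+\vec b(s)$ with $s=\log t$. The first relation in \eqref{eq:toda} becomes
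\[
M\partial_s^2\vec b=M\partial_s\vec b+\nabla\big(2\kappa^2\rho(\vec b)+M\vec c\cdot\vec b\big),
\]
so the energy $\frac M2|\partial_s\vec b|^2-2\kappa^2\rho(\vec b)-M\vec c\cdot\vec b$ is nondecreasing. If $\rho$ is eliminated by the second relation in \eqref{eq:toda}, this energy becomes $\frac M2|\vec c\,|^2-\Lambda$. The latter form is linear in the positions and momenta, which is why it passes to the field equation so easily.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
C.~Antonini and F.~Merle.
\newblock Optimal bounds on positive blow-up solutions for a semilinear wave equation.
\newblock {\em Int. Math. Res. Not.}, 2001(21):1141--1167, 2001.

\bibitem{Bog}
E.~B. Bogomolny.
\newblock The stability of classical solutions.
\newblock {\em Sov. J. Nucl. Phys.}, 24(4):449--454, 1976.

\bibitem{CMY}
R.~C\^ote, Y.~Martel, and X.~Yuan.
\newblock Long-time asymptotics of the one-dimensional damped nonlinear Klein--Gordon equation.
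\newblock {\em Arch. Ration. Mech. Anal.}, 239:1837--1874, 2021.

\bibitem{CZ}
R.~C\^ote and H.~Zaag.
\newblock Construction of a multisoliton blowup solution to the semilinear wave equation in one space dimension.
\newblock {\em Comm. Pure Appl. Math.}, 66(10):1541--1581, 2013.

\bibitem{GK}
Y.~Giga and R.~V. Kohn.
\newblock Asymptotically self-similar blow-up of semilinear heat equations.
\newblock {\em Comm. Pure Appl. Math.}, 38(3):297--319, 1985.

\bibitem{J18}
J.~Jendrej.
\newblock Dynamics of strongly interacting unstable two-solitons for generalized Korteweg--de Vries equations.
\newblock arXiv:1802.06294, 2018.

\bibitem{JKL}
J.~Jendrej, M.~Kowalczyk, and A.~Lawrie.
\newblock Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line.
\newblock {\em Duke Math. J.}, 171(18):3643--3705, 2022.

\bibitem{JL23}
J.~Jendrej and A.~Lawrie.
\newblock Dynamics of kink clusters for scalar fields in dimension 1+1.
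\newblock arXiv:2303.11297, 2023.

\bibitem{JL24}
J.~Jendrej and A.~Lawrie.
\newblock Classification of kink clusters for scalar fields in dimension 1+1.
\newblock arXiv:2412.16274, 2024.

\bibitem{JZZ}
J.~Jendrej, C.~Zhang, and L.~Zhao.
\newblock Rigidity of the multi-bubble solutions to the energy critical wave equation in dimension five.
\newblock arXiv:2605.27994, 2026.

\bibitem{Manton}
N.~S. Manton.
\newblock An effective Lagrangian for solitons.
\newblock {\em Nuclear Phys. B}, 150:397--412, 1979.

\bibitem{MS}
N.~Manton and P.~Sutcliffe.
\newblock {\em Topological Solitons}.
\newblock Cambridge University Press, Cambridge, 2004.

\bibitem{MZ}
F.~Merle and H.~Zaag.
\newblock Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension.
\newblock {\em Amer. J. Math.}, 134(3):581--648, 2012.

\bibitem{RS}
P.~Rapha\"el and J.~Szeftel.
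\newblock Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS.
\newblock {\em J. Amer. Math. Soc.}, 24(2):471--546, 2011.

\end{thebibliography}
\end{document}
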